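\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{max}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Can the haptotactic drift be treated as a perturbation?\\
A short proof of global classical solvability in chemotaxis-haptotaxis
systems with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Surulescu and Winkler ruled out finite-time blow-up in a class of planar
parabolic-ODE systems in which cells follow a tissue gradient and a signal
released by a non-motile species. We give a shorter proof, which rests on linear
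parabolic theory and includes local existence and uniqueness.

The differential inequality behind their quasi-energy is used pointwise in
space. It shows that, on bounded time intervals, the tissue gradient is dominated
by one square integrable function of the space variable. The haptotactic drift is
then a small perturbation of the heat operator, and a single linear estimate
replaces the logarithmic interpolation, the Moser iteration and the recursion
over time intervals of the original argument. We also amend the statement at
three points of the local theory, and show that each of them needs amending.
\end{abstract}

\section{Introduction}\label{intro}

This note concerns a class of systems which Surulescu and Winkler \cite{SW}
introduced with the following model of cancer invasion in mind:
\begin{equation}\label{caf}
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot(u\nabla h)-\xi\nabla\cdot(u\nabla v)+\mu u(1-u-v-w),\\[1mm]
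h_t=\Delta h-h+k_1w,\\[1mm]
v_t=-hv+\eta v(1-u-v)+k_2\frac{w}{1+w},\\[1mm]
w_t=u.
\end{array}\right.
\end{equation}
Tumor cells $u$ move up the gradients of an enzyme $h$ and of the tissue $v$.
The enzyme is secreted by immobile fibroblasts $w$, which the tumor activates.
In the planar Keller-Segel system, where the cells produce the signal themselves,
solutions can blow up in finite time \cite{HV}. An intermediate producer prevents
this in chemotaxis-only models \cite{TW17,Lau}, and \cite{SW} shows that it
still does so in the presence of haptotaxis.

\medskip\noindent
{\bf The general problem and the main result.}\quad
In a smoothly bounded domain $\Omega\subset\R^2$ we consider
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=D_u\Delta u-\chi\nabla\cdot(u\nabla h)-\xi\nabla\cdot(u\nabla v)+f(u,v,w,h),
 & x\in\Omega,\ t>0,\\[1mm]
h_t=D_h\Delta h+g(u,v,w,h), & x\in\Omega,\ t>0,\\[1mm]
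v_t=-\alpha uv+v\phi(u,v,w,h)+\Phi(w), & x\in\Omega,\ t>0,\\[1mm]
w_t=\beta u+w\psi(u,v,w,h), & x\in\Omega,\ t>0,\\[1mm]
D_u\partial_\nu u-\xi u\partial_\nu v=\partial_\nu h=0, & x\in\pO,\ t>0,\\[1mm]
(u,h,v,w)(x,0)=(u_0,h_0,v_0,w_0)(x), & x\in\Omega.
\end{array}\right.
\end{equation}
The initial data satisfy, for some $\vartheta\in(0,1)$,
\begin{equation}\label{init}
\left\{\begin{array}{l}
u_0,h_0,v_0,w_0\in C^{2+\vartheta}(\bom),\qquad
\partial_\nu u_0=\partial_\nu h_0=\partial_\nu v_0=0\ \mbox{ on }\pO,\\[1mm]
0\le u_0\not\equiv0,\quad h_0\ge0,\quad v_0>0,\quad w_0>0\quad\mbox{in }\bom.
\end{array}\right.
\end{equation}
The functions $f,g,\phi,\psi\in C^1([0,\infty)^4)$ and $\Phi\in C^1([0,\infty))$
obey, for all nonnegative arguments,
\begin{gather}
f_0(u)\le f\le C_f(v)(u+w+1),\label{Hf}\\
|g|\le C_g(v)(w+h+1),\qquad g(u,v,w,0)\ge0,\label{Hg}\\
\phi\le-c_\phi w+C_\phi,\qquad
\sqrt{uv+1}\,|\phi_u|+|\phi_v|+|\phi_w|+|\phi_h|\le C_\phi,\label{Hphi}\\
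0\le\Phi\le C_\Phi,\qquad w\Phi'(w)^2\le C_\Phi\Phi(w),\label{HPhi}\\
\psi\le C_\psi(v),\qquad
\sqrt{uw+1}\,|\psi_u|+|\psi_v|+(w+1)|\psi_w|+(w+1)^\gamma|\psi_h|\le C_\psi(v).
\label{Hpsi}
\end{gather}
Here $f_0\in C^1([0,\infty))$ with $f_0(0)\ge0$, the functions $C_f,C_g,C_\psi$
are positive and nondecreasing, $c_\phi,C_\phi,C_\Phi$ are positive constants,
and $\gamma\in(0,\frac12)$.

Let $J:=D_u\nabla u-\chi u\nabla h-\xi u\nabla v$. By a \emph{classical solution}
on a time interval $I\ni0$ we mean a quadruple of nonnegative functions with
\begin{equation}\label{class}
\begin{gathered}
u\in C^1(I;C^0(\bom))\cap C^0(I;C^1(\bom)),\qquad
J\in C^0(I;W^{1,p}(\Omega))\ \mbox{ for all }p<\infty,\\
h\in C^{2,1}(\bom\times I),\qquad v,w\in C^1(I;C^1(\bom)),
\end{gathered}
\end{equation}
which solves \eqref{sys}, the first equation being read as $u_t=\nabla\cdot J+f$.
Then $\nabla\cdot J$ is continuous, and all equations hold at every point. Each
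nonnegative solution in $(C^{2,1}(\bom\times I))^4$ is of this kind.

\begin{theo}\label{main}
Let $\Omega\subset\R^2$ be a smoothly bounded domain, let
$\chi,\xi,\alpha,\beta,D_u,D_h>0$, and assume \eqref{init}--\eqref{Hpsi}. Then
\eqref{sys} has exactly one classical solution on $[0,\infty)$, and its
components are nonnegative. If $\phi,\psi$ and $\Phi$ are of class $C^2$, then
$(u,h,v,w)\in(C^{2,1}(\bom\times[0,\infty)))^4$.
\end{theo}

This is \cite[Theorem 1.1]{SW}, whose arXiv version we quote throughout. Up to
renaming constants the two statements agree, except at three points where the one
in \cite{SW} cannot be taken literally. There $g(u,v,w,0)\ge0$ is required only
for $u=0$, the conditions $\partial_\nu u_0=\partial_\nu h_0=0$ are not listed,
and $C^{2,1}$ regularity is asserted for all $C^1$ nonlinearities. We show in
Section \ref{sec:disc} that the two additional conditions are necessary for the
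conclusion, and that this regularity assertion is false in general. All three
points belong to the local theory. Our exclusion of blow-up applies to any
classical solution under the hypotheses of \cite{SW} as they stand.

\medskip\noindent
{\bf Earlier arguments and the present approach.}\quad
The proof in \cite{SW} follows a scheme of Tao and Winkler \cite{TW14}. A
quasi-energy bounds $u$ in $L\log L$. A logarithmic Gagliardo-Nirenberg
inequality and maximal regularity for $h$ then give all $L^p$ bounds, and a Moser
iteration gives an $L^\infty$ bound. Finally, $\nabla v$ is controlled by a
second-order estimate which is closed by a recursion over short time intervals.
The route through logarithmic interpolation and Moser iteration remains in use
\cite{MK}. Coupled higher-order functionals are employed in \cite{JX,MX}, for
models whose tissue equation does not contain $u$.

We keep the cancellation between $\int u\ln u$ and $\int|\nabla v|^2/v$, which
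comes from \cite{CPZ,TW14,SSW}, and the term $\int|\nabla w|^2/w$ used in
\cite{SW}. The new observation is that the same computation yields more than an
integral bound. Since $v$ and $w$ solve ODEs, it is valid at each point $x$. If
one retains a damping term that is discarded in \cite{SW}, it gives
\begin{equation}\label{idea}
|\nabla v(x,t)|\le m(x)\quad\mbox{with some $m\in L^2(\Omega)$ independent of $t$}
\end{equation}
on every bounded time interval. In the plane $L^2$ is the critical space for a
drift, and a mere bound on $\|\nabla v(\cdot,t)\|_{L^2(\Omega)}$ would leave room
for concentration. By \eqref{idea}, however, $\nabla v$ is the sum of a bounded
field and a field which is small in $L^2(\Omega)$, uniformly in time. Maximal
regularity for the heat equation therefore absorbs the haptotactic drift, and
this one estimate provides both the $L^\infty$ bound and the gradient bound.
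Splitting a critical coefficient in this way is a classical device \cite{BK}, as
is the perturbation of maximal regularity (see e.g.\ \cite{ACFP}). We are not
aware of an earlier use of \eqref{idea} for this purpose.

Section \ref{sec:loc} contains the local theory and the linear estimate. The
majorant is obtained in Section \ref{sec:energy}. It is used in Section
\ref{sec:infty} to bound $u$, and in Section \ref{sec:global} to complete the
proof. Section \ref{sec:disc} comments on the hypotheses.

\section{Local existence and basic estimates}\label{sec:loc}

We use the exponential substitution of \cite{FFH,FT}, with both attractants in
the exponent:
\[
S:=\frac{\xi v+\chi h}{D_u},\qquad z:=ue^{-S},\qquad Y:=(z,h,v,w).
\]
Then $J=D_ue^S\nabla z$, so that \eqref{sys} becomes
\begin{equation}\label{zsys}
\left\{\begin{array}{l}
z_t=D_u\Delta z+D_u\nabla S\cdot\nabla z+e^{-S}f-zS_t,\\[1mm]
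h_t=D_h\Delta h+G(Y),\qquad (v,w)_t=H(Y),\\[1mm]
\partial_\nu z=\partial_\nu h=0\ \mbox{ on }\pO,
\end{array}\right.
\end{equation}
with $G$ and $H=(H_1,H_2)$ of class $C^1$ on $[0,\infty)^4$. The initial value
$z_0\in C^{2+\vartheta}(\bom)$ satisfies $\partial_\nu z_0=0$. The first equation
can also be written as
\begin{equation}\label{zdiv}
az_t=D_u\nabla\cdot(a\nabla z)+f-uS_t,\qquad a:=e^S.
\end{equation}

We denote the norms of $L^p(\Omega)$ and $W^{k,p}(\Omega)$ by $\|\cdot\|_p$ and
$\|\cdot\|_{k,p}$, and for $r,s\in(1,\infty)$ we put
\[
Q_t:=\Omega\times(0,t),\qquad
X_t^{r,s}:=W^{1,r}((0,t);L^s(\Omega))\cap L^r((0,t);W^{2,s}(\Omega)),\qquad
X_t^p:=X_t^{p,p}.
\]
Besides Sobolev embeddings and Ladyzhenskaya's inequality
$\|y\|_4^2\le C\|y\|_2\|y\|_{1,2}$, we need the following standard facts about
\begin{equation}\label{heat}
y_t=D\Delta y+F,\qquad \partial_\nu y|_{\pO}=0,\qquad y(\cdot,0)=y_0,
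\end{equation}
where $D>0$, $T<\infty$, and $y_0\in C^{2+\vartheta}(\bom)$ with
$\partial_\nu y_0=0$.
\begin{itemize}
\item[(L1)] For $t\le T$ and $F\in L^r((0,t);L^s(\Omega))$, problem \eqref{heat}
has a unique solution in $X_t^{r,s}$, and
$\|y\|_{X_t^{r,s}}\le C(\|y_0\|_{C^2(\bom)}+\|F\|_{L^r((0,t);L^s(\Omega))})$
with $C$ independent of $t$. Unique solvability persists if a term
$b\cdot\nabla y$ with bounded $b$ is added \cite[Theorem 2.3]{DHP}.
\item[(L2)] $X_T^{r,s}$ embeds into $L^\infty(Q_T)$ if $\frac1r+\frac1s<1$, as
its trace space $B^{2-2/r}_{s,r}(\Omega)$ embeds into $C^0(\bom)$
\cite[Theorem III.4.10.2]{Am}. For $0<\theta<1-\frac4p$, $X_T^p$ embeds into
$C^{1+\theta,(1+\theta)/2}(\overline{Q_T})$ \cite[Lemma II.3.3]{LSU}.
\item[(L3)] If $F\in C^{\vartheta,\vartheta/2}(\overline{Q_T})$, then
$y\in C^{2+\vartheta,1+\vartheta/2}(\overline{Q_T})$ \cite[Theorem IV.5.3]{LSU}.
If $F:[0,T]\to C^0(\bom)$ is H\"older continuous, then
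$y\in C^1([0,T];C^0(\bom))\cap C^0([0,T];W^{2,p}(\Omega))$ for all $p<\infty$
\cite[Corollary 3.1.24 and Theorem 4.3.1]{Lu}.
\item[(L4)] (Maximum principle.) Let $y\in X_T^5$ solve \eqref{heat} with
$y_0\ge0$ and $F\ge-L|\nabla y|-L|y|$ for a constant $L$. Then $y\ge0$, and $y>0$
in $\bom\times(0,T]$ unless $y_0\equiv0$. (Test with $\min\{y,0\}$. For strict
positivity compare with $e^{-(L+L^2/(2D))t}(e^{tD\Delta}\omega)^2$, where
$0\not\equiv\omega\in C_0^\infty(\Omega)$ and $0\le\omega\le\sqrt{y_0}$.)
\end{itemize}

The local result is routine. We include a proof, since \cite{SW} refers to the
literature for it and since the three amendments concern this step.

\begin{lem}\label{loc}
There are $\tm\in(0,\infty]$ and a classical solution on $[0,\tm)$ such that
$u,v,w>0$ in $\bom\times(0,\tm)$, and such that
\begin{equation}\label{ext}
\mbox{if $\tm<\infty$, then $|Y|+|\nabla Y|$ is unbounded in $Q_{\tm}$.}
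\end{equation}
Any two classical solutions coincide on their common time interval. If
$\phi,\psi,\Phi$ are of class $C^2$, then all components lie in
$C^{2,1}(\bom\times[0,\tm))$.
\end{lem}

\begin{proof}
\emph{Uniqueness.} Consider two solutions $Y_1,Y_2$ on a compact interval, and
let $\delta$ denote differences. The ODEs and (L1) give
\[
\|\delta(h,v,w)(t)\|_2^2+\int_0^t\|\delta S_t\|_2^2\le C\int_0^t\|\delta Y\|_2^2,
\]
and \eqref{zdiv} gives
\[
a_1\delta z_t=D_u\nabla\cdot(a_1\nabla\delta z+\delta a\,\nabla z_2)
-\delta a\,z_{2t}+\delta(f-uS_t).
\]
Since $\nabla z_2$, $z_{2t}$, $S_{1t}$ and $S_{2t}$ are bounded, testing with
$\delta z$ yields
$\frac{d}{dt}\io a_1(\delta z)^2\le C\|\delta Y\|_2^2+C\|\delta S_t\|_2^2$.
Hence $\|\delta Y(t)\|_2^2\le C\int_0^t\|\delta Y\|_2^2$, and $\delta Y=0$.

\emph{Existence.} Extend $H$ to a $C^1$ function on $\R^4$, put
$K(Y):=e^{-S}f-\frac{\xi}{D_u}zH_1(Y)$, and let $Y_+$ be the componentwise
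positive part. Write $N(t):=\max_{\bom}|(Y,\nabla Y)(\cdot,t)|$, and fix $R>N(0)$
and $\zeta\in C_0^\infty(\R)$ with $\zeta=1$ on $[-R,R]$. Given
$(z,h)\in E:=C^0([0,R];C^1(\bom))^2$, we solve successively
\begin{align*}
(v,w)_t&=\zeta(|Y|)H(Y),\\
\hat h_t&=D_h\Delta\hat h+\zeta(|Y|)G(Y_+),\\
\hat z_t&=D_u\Delta\hat z+\zeta(|(Y,\nabla Y)|)
\Big\{D_u\nabla S\cdot\nabla z+K(Y_+)-\frac{\chi}{D_u}z\hat h_t\Big\}
\end{align*}
with the prescribed initial and boundary data. The ODE has a compactly supported
$C^1$ right-hand side, so $(v,w)\in C^1([0,R];C^1(\bom))^2$ depends continuously
on $(z,h)$. By (L1) and the cut-offs, the map $(z,h)\mapsto(\hat z,\hat h)$ is
continuous from $E$ into $(X_R^p)^2$ with bounded range, for each $p<\infty$. By
(L2) and Schauder's theorem it has a fixed point in $E$. For this fixed point,
(L2) and the first part of (L3) give $h\in C^{2+\vartheta,1+\vartheta/2}$. Thus
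$Y$, $\nabla Y$ and $h_t$ are H\"older continuous in time, and the second part of
(L3) applies to $z$. This gives the regularity \eqref{class}.

Let $T_R\in(0,R]$ be maximal with $N\le R$ on $[0,T_R]$. On this interval the
cut-offs equal one. Moreover $G(Y_+)\ge-C|h|$ and $K(Y_+)\ge-C|z|$ by \eqref{Hg}
and \eqref{Hf}. So (L4) shows that $h\ge0$, and that $z>0$ for $t>0$. As long as
$v$ and $w$ are nonnegative we have $v_t\ge-Cv$ and $w_t\ge-Cw$, so both stay
positive. Thus $Y$ solves \eqref{zsys} on $[0,T_R]$. By uniqueness these
solutions fit together on $[0,\tm)$, where $\tm:=\sup_RT_R$. If $\tm<\infty$,
then $N(T_R)=R$ for all $R>\tm$, which proves \eqref{ext}.

\emph{Regularity.} Differentiation of the ODEs gives
\begin{equation}\label{gradode}
\partial_t\nabla(v,w)=H'(Y)\nabla Y.
\end{equation}
If $H\in C^2$, this is a linear ODE for $\nabla(v,w)$ with coefficients in
$C^{\vartheta,\vartheta/2}$, so that $\nabla v\in C^{\vartheta,\vartheta/2}$. Now
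(L3) gives $z\in C^{2,1}$. By $C^2$ dependence on parameters, $v$ and $w$ lie in
$C^{2,1}$, and hence so does $u=ze^S$.
\end{proof}

From here until the end of Section \ref{sec:global} we assume, for a
contradiction, that
\[
T:=\tm<\infty.
\]
Constants $C$ may depend on $T$ and on all data, but not on
$(x,t)\in\bom\times(0,T)$.

\begin{lem}\label{basic}
We have $v\le C$ and $\|u(t)\|_1+\|w(t)\|_1\le C$, as well as
\begin{equation}\label{w}
w(x,t)\le C+C\int_0^tu(x,\tau)\,d\tau.
\end{equation}
\end{lem}

\begin{proof}
The bound for $v$ follows from $v_t\le C_\phi v+C_\Phi$. Hence $C_f(v)$, $C_g(v)$
and $C_\psi(v)$ are bounded, so that $w_t\le\beta u+Cw$ and
$\frac{d}{dt}\io(u+w)\le C\io(u+w+1)$. Apply Gronwall's lemma.
\end{proof}

The next lemma is the linear estimate for which \eqref{idea} is designed.

\begin{lem}\label{lin}
Let $r,s\in(1,\infty)$, $L\ge0$ and $0\le m\in L^2(\Omega)$, where $m\equiv0$ if
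$s\ge2$. Suppose that $y\in X_t^{r,s}$ for all $t<T$, that $y$ satisfies the
initial and boundary conditions in \eqref{heat}, and that
\[
|y_t-D\Delta y|\le m(x)|\nabla y|+L|y|+|F|\qquad\mbox{a.e.\ in }Q_T.
\]
Then $\|y\|_{X_t^{r,s}}\le C\big(1+\|F\|_{L^r((0,t);L^s(\Omega))}\big)$ for all
$t<T$.
\end{lem}

\begin{proof}
If $s<2$, then $W^{1,s}(\Omega)\hookrightarrow L^{2s/(2-s)}(\Omega)$, so for each
$k>0$,
\[
\|m\nabla y\|_s\le\|(m-k)_+\|_2\|\nabla y\|_{\frac{2s}{2-s}}+k\|\nabla y\|_s
\le C\|(m-k)_+\|_2\|y\|_{2,s}+k\|\nabla y\|_s.
\]
Taking $k$ large and interpolating the last term, we obtain
$\|m\nabla y\|_s\le\eps\|y\|_{2,s}+C_\eps\|y\|_s$ for any $\eps>0$. For $s\ge2$
this is trivial. With $\eps$ small, (L1) therefore gives
\[
\|y\|_{X_t^{r,s}}^r\le C+C\int_0^t\|F\|_s^r+C\int_0^t\|y\|_s^r.
\]
Since $\|y(\tau)\|_s\le C+C\|y\|_{X_\tau^{r,s}}$, Gronwall's lemma completes the
proof.
\end{proof}

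In view of \eqref{Hg}, the case $m\equiv0$ contains all we need to know about
$h$:
\begin{equation}\label{h}
\|h\|_{X_t^{r,s}}\le C\big(1+\|w\|_{L^r((0,t);L^s(\Omega))}\big)
\qquad\mbox{for $t<T$, with $C$ depending on $r,s\in(1,\infty)$.}
\end{equation}

\section{A pointwise quasi-energy inequality}\label{sec:energy}

In $\bom\times(0,T)$ we define
\[
U:=\frac{|\nabla u|}{\sqrt u},\quad V:=\frac{|\nabla v|}{\sqrt v},\quad
W:=\frac{|\nabla w|}{\sqrt w},\quad \rho:=(w+1)^{\frac12-\gamma}|\nabla h|,\quad
P:=\frac{\xi}{2\alpha}V^2+\frac{D_u}{4\beta}W^2.
\]
The following is a pointwise form of the computations in
\cite[Lemmas 3.2 and 3.4]{SW}, with the term $uV^2$ retained. We shall integrate
it twice, first in $x$ and then in $t$.

\begin{lem}\label{point}
In $\bom\times(0,T)$ we have
\begin{equation}\label{P}
P_t+\frac\xi2uV^2\le-\xi\nabla u\cdot\nabla v+\frac{D_u}{2}U^2+CP+C\rho^2.
\end{equation}
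\end{lem}

\begin{proof}
If $y>0$ and $y_t=Ay+B$, then
\[
\partial_t\frac{|\nabla y|^2}{y}
=A\frac{|\nabla y|^2}{y}+2\nabla y\cdot\nabla A
+\Big\{2\frac{\nabla y}{y}\cdot\nabla B-B\frac{|\nabla y|^2}{y^2}\Big\},
\]
and the term in braces is at most $|\nabla B|^2/B$ where $B>0$. We apply this
with $(y,A,B)=(v,\phi-\alpha u,\Phi(w))$ and with $(y,A,B)=(w,\psi,\beta u)$. By
\eqref{HPhi}, $\Phi'(w)=0$ wherever $\Phi(w)=0$, and we obtain
\begin{align*}
\partial_tV^2&\le(C_\phi-c_\phi w-\alpha u)V^2-2\alpha\nabla u\cdot\nabla v
+2V\sqrt v\,|\nabla\phi|+C_\Phi W^2,\\
\partial_tW^2&\le CW^2+2W\sqrt w\,|\nabla\psi|+\beta U^2.
\end{align*}
Here $\nabla\phi$ and $\nabla\psi$ are the spatial gradients of the composite
functions. Since $v$ is bounded, the chain rule, \eqref{Hphi} and \eqref{Hpsi}
give
\[
\sqrt v\,|\nabla\phi|\le C(U+V+\sqrt w\,W+\rho),\qquad
\sqrt w\,|\nabla\psi|\le C(U+\sqrt w\,V+W+\rho).
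\]
Therefore
\[
P_t+\frac\xi2uV^2+\frac{\xi c_\phi}{2\alpha}wV^2
\le-\xi\nabla u\cdot\nabla v+\frac{D_u}{4}U^2
+C(V+W)(U+V+W+\rho)+C\sqrt w\,VW.
\]
Young's inequality yields \eqref{P}, the last product being absorbed by means of
the term $wV^2$.
\end{proof}

Integration in $x$ gives the quasi-energy estimate. Indirect production enters
through \eqref{w} and \eqref{h}, which turn every term involving $w$ or $h$ into
a Gronwall term.

\begin{lem}\label{energy}
The functions $U$, $u$ and $\rho$ belong to $L^2(Q_T)$, and $\|w(t)\|_2\le C$.
\end{lem}

\begin{proof}
Ladyzhenskaya's inequality for $\sqrt u$, H\"older's inequality and Lemma
\ref{basic} show that
\begin{equation}\label{aux}
\|u\|_2^2\le C(1+\|U\|_2^2),\qquad
\|\rho\|_2^2\le\|w+1\|_1^{1-2\gamma}\|\nabla h\|_{1/\gamma}^2\le C\|h\|_{2,2}^2.
\end{equation}
Testing the first equation in \eqref{sys} with $\ln u$ gives, for $t>0$,
\[
\frac{d}{dt}\io(u\ln u-u+1)+D_u\|U\|_2^2
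=\xi\io\nabla u\cdot\nabla v-\chi\io u\Delta h+\io f\ln u.
\]
Where $u\le1$ we have $f\ge f_0(u)\ge-Cu$, and hence $f\ln u\le C$. Where $u>1$
we have $f\ln u\le C(u+w+1)\ln u$. For each $\eps>0$ the last two integrals
together are thus at most
$\eps\|u\|_2^2+C_\eps(1+\|w\|_2^2+\|h\|_{2,2}^2)$. We add the integral of
\eqref{P}, which cancels the haptotactic term. By \eqref{aux} and for small
$\eps$, the nonnegative function $\F:=\io(u\ln u-u+1+P)$ satisfies
\[
\F'+\frac{D_u}{4}\|U\|_2^2\le C\F+C\big(1+\|w\|_2^2+\|h\|_{2,2}^2\big).
\]
Since $\F$ is continuous at $t=0$, integrating this and using \eqref{h} with
$r=s=2$ gives
\[
M(t):=\int_0^t\|U\|_2^2\le C+C\int_0^t\|w\|_2^2.
\]
On the other hand, \eqref{w} and \eqref{aux} give
$\|w(t)\|_2^2\le C+C\int_0^t\|u\|_2^2\le C+CM(t)$. By Gronwall's lemma, $M$ and
$\|w\|_2$ are bounded. The remaining claims follow from \eqref{aux} and
\eqref{h}.
\end{proof}

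Now we fix $x$ and integrate \eqref{P} in $t$.

\begin{lem}\label{major}
There is $m_0\in L^2(\Omega)$ such that $|\nabla v(x,t)|\le m_0(x)$ in $Q_T$.
\end{lem}

\begin{proof}
We have
$-\xi\nabla u\cdot\nabla v\le\xi\sqrt{uv}\,UV\le\frac\xi2uV^2+\frac\xi2vU^2$.
Hence \eqref{P} implies $P_t\le CP+C(U^2+\rho^2)$, and so
\[
|\nabla v(x,t)|^2\le CP(x,t)\le C+C\int_0^T(U^2+\rho^2)(x,\tau)\,d\tau=:m_0(x)^2.
\]
The right-hand side is integrable over $\Omega$ by Lemma \ref{energy}.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} bounds for
\texorpdfstring{$u$}{u}}\label{sec:infty}

Before applying Lemma \ref{lin} to \eqref{zsys} we have to control the term
$zS_t$. One testing step suffices, because $S_t$ is square integrable in space
and time and can serve as a Gronwall weight. For a similar use of space-time
$L^2$ bounds in haptotaxis models with logistic damping, see \cite{Jin}.

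\begin{lem}\label{ten}
The functions $S$, $h$ and $\nabla h$ are bounded in $Q_T$, we have
$S_t\in L^{10}(Q_T)$, and $\|u(t)\|_{10}+\|w(t)\|_{10}\le C$.
\end{lem}

\begin{proof}
By Lemma \ref{energy} and \eqref{h}, $h\in X_T^{3,2}$. So $h$ is bounded by (L2),
and $a=e^S$ lies between two positive constants. Since $\phi$ has bounded
derivatives,
\begin{equation}\label{St}
|S_t|\le C(1+u+w+|h_t|).
\end{equation}
In particular, $\kappa:=1+w+|S_t|$ belongs to $L^2(Q_T)$. Let $y:=z+1$, so that
$f-uS_t\le C\kappa y$. Testing \eqref{zdiv} with $10y^9$ and using
$a_t=aS_t$, we find
\[
\frac{d}{dt}\io ay^{10}+\frac{18D_u}{5}\io a|\nabla y^5|^2
\le C\io\kappa y^{10}\le C\|\kappa\|_2\|y^5\|_2\|y^5\|_{1,2}.
\]
By Young's inequality,
$\frac{d}{dt}\io ay^{10}\le C(1+\|\kappa\|_2^2)\io ay^{10}$. Hence $\|u\|_{10}$ is
bounded, and by \eqref{w} so is $\|w\|_{10}$. Now \eqref{h} gives
$h\in X_T^{10}$, and (L2) and \eqref{St} yield the remaining claims.
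\end{proof}

By Lemmas \ref{major} and \ref{ten} there is $m\in L^2(\Omega)$ such that
\begin{equation}\label{zlin}
z_t=D_u\Delta z+b\cdot\nabla z+F,\qquad |b(x,t)|\le m(x),
\end{equation}
where $b:=D_u\nabla S$ and $F:=e^{-S}f-zS_t$ are continuous in
$\bom\times[0,T)$. As \eqref{Hf} does not limit the growth of the negative part
of $f$, we first apply Lemma \ref{lin} to a supersolution.

\begin{lem}\label{infty}
All components of $Y$, and hence also $u$, are bounded in $Q_T$.
\end{lem}

\begin{proof}
Let $\bar z$ solve $\bar z_t=D_u\Delta\bar z+b\cdot\nabla\bar z+F_+$ with the
initial and boundary data of $z$. By (L1) it exists and lies in $X_t^{10}$ for
all $t<T$, and (L4) gives $z\le\bar z$. By \eqref{Hf} and Lemma \ref{ten},
\[
\|F_+\|_{5/3}\le C\|u+w+1\|_{5/3}+\|z\|_{10}\|S_t\|_2\le C+C\|S_t\|_2,
\]
and the right-hand side belongs to $L^{10}((0,T))$. Lemma \ref{lin} shows that
$\bar z\in X_T^{10,5/3}$. Since $\frac1{10}+\frac35<1$, (L2) implies that
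$\bar z$ is bounded. Hence $z$ and $u$ are bounded, and by \eqref{w} so is $w$.
\end{proof}

\section{Global extensibility. Proof of Theorem \ref{main}}\label{sec:global}

With $f$ now bounded, the same linear estimate applies to $z$ itself.

\begin{lem}\label{grad}
$\nabla Y$ is bounded in $Q_T$.
\end{lem}

\begin{proof}
By Lemmas \ref{ten} and \ref{infty} we have $F\in L^{10}(Q_T)$. Lemma \ref{lin},
applied to \eqref{zlin}, gives $z\in X_T^{10,5/3}$. As
$W^{1,5/3}(\Omega)\hookrightarrow L^{10}(\Omega)$, it follows that
$\nabla z\in L^{10}(Q_T)$. Since $Y$ and $\nabla h$ are bounded, \eqref{gradode}
and Gronwall's lemma yield
\begin{equation}\label{last}
|\nabla v(x,t)|+|\nabla w(x,t)|\le C+C\int_0^T|\nabla z(x,\tau)|\,d\tau.
\end{equation}
Thus $b\in L^{10}(Q_T)$, and $b\cdot\nabla z+F\in L^5(Q_T)$. By (L1) we have
$z\in X_T^5$, so $\nabla z$ is bounded by (L2). Then \eqref{last} bounds
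$\nabla v$ and $\nabla w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\tm$ were finite, Lemmas \ref{infty} and \ref{grad} would contradict
\eqref{ext}. Hence $\tm=\infty$, and Lemma \ref{loc} provides all other
assertions.
\end{proof}

\section{Discussion}\label{sec:disc}

{\bf The three amendments.}\quad
First, suppose that $g(u_*,v_*,w_*,0)<0$ at some point. By continuity we may
assume $u_*,v_*,w_*>0$. For the constant data
$(u_0,h_0,v_0,w_0)=(u_*,0,v_*,w_*)$, any classical solution would have $h=0$ and
$h_t<0$ at $t=0$, which is incompatible with $h\ge0$. So the sign condition in
\eqref{Hg} is necessary. It does not follow from $g(0,v,w,0)\ge0$, as
$g=-u/(1+u)$ shows.

Second, a solution in $(C^{2,1}(\bom\times[0,\infty)))^4$ satisfies the boundary
conditions at $t=0$. Together with $\partial_\nu v_0=0$, this forces
$\partial_\nu u_0=\partial_\nu h_0=0$.

Third, $C^1$ nonlinearities need not produce twice differentiable ODE components.
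Let $f=g=\Phi=0$ and $\phi=-(w-2)_+^2/(1+w)$, and choose a compactly supported
$C^1$ function $\psi=\psi(w)$ with $\beta+w\psi(w)=(w-1)_+^2$ on $[\frac12,2]$.
Then \eqref{Hf}--\eqref{Hpsi} hold. Assume $0\in\Omega$, and take $u_0=v_0=1$,
$h_0=0$ and $w_0=1+d$, where $d(x):=\eps x_1$ and $\eps>0$ is so small that
$|d|\le\frac12$. For $t\le1$ the unique classical solution is
\[
u=1,\qquad h=0,\qquad v=e^{-\alpha t},\qquad w=1+d+\frac{t\,d_+^2}{1-t\,d_+},
\]
and $w(\cdot,t)\notin C^2(\Omega)$ for $t>0$. In this example there is thus no
solution of class $C^{2,1}$.

\medskip\noindent
{\bf What the proof uses.}\quad
The sign of $\chi$ plays no role. The condition $c_\phi>0$ serves only to absorb
the product $\sqrt w\,VW$ in Lemma \ref{point}. That product is absent if
$\phi_w\equiv\psi_v\equiv0$, and $c_\phi=0$ is then admissible. The lower bound in
\eqref{Hf} serves only to ensure $f(0,v,w,h)\ge0$ and to estimate $f\ln u$ for
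$u\le1$. For both purposes it is enough that $f\ge-Cu(1+w)$ when $u\le1$ and $v$
is bounded. With these two relaxations the proof covers \eqref{caf} for all
$\eta>0$ and $\mu,k_1,k_2\ge0$.

\begin{thebibliography}{99}
\small
\bibitem{Am} H. Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol.\ I}.
Birkh\"auser, Basel, 1995.

\bibitem{ACFP} W. Arendt, R. Chill, S. Fornaro, C. Poupaud, $L^p$-maximal
regularity for non-autonomous evolution equations.
\emph{J. Differential Equations} 237 (2007), 1--26.

\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with
singular complex potentials. \emph{J. Math. Pures Appl.} 58 (1979), 137--151.

\bibitem{CPZ} L. Corrias, B. Perthame, H. Zaag, Global solutions of some
chemotaxis and angiogenesis systems in high space dimensions.
\emph{Milan J. Math.} 72 (2004), 1--28.

\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for
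parabolic boundary value problems with inhomogeneous data.
\emph{Math. Z.} 257 (2007), 193--224.

\bibitem{FFH} M.A. Fontelos, A. Friedman, B. Hu, Mathematical analysis of a model
for the initiation of angiogenesis. \emph{SIAM J. Math. Anal.} 33 (2002),
1330--1355.

\bibitem{FT} A. Friedman, J.I. Tello, Stability of solutions of chemotaxis
equations in reinforced random walks. \emph{J. Math. Anal. Appl.} 272 (2002),
138--163.

\bibitem{HV} M.A. Herrero, J.J.L. Vel\'azquez, A blow-up mechanism for a
chemotaxis model. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24 (1997),
633--683.

\bibitem{Jin} C. Jin, Global classical solution and boundedness to a
chemotaxis-haptotaxis model with re-establishment mechanisms.
\emph{Bull. London Math. Soc.} 50 (2018), 598--618.

\bibitem{JX} H.-Y. Jin, T. Xiang, Negligibility of haptotaxis effect in a
chemotaxis-haptotaxis model. arXiv:2009.10423.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'ceva,
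\emph{Linear and Quasi-linear Equations of Parabolic Type}.
Amer. Math. Soc., Providence, 1968.

\bibitem{Lau} Ph. Lauren\c{c}ot, Global bounded and unbounded solutions to a
chemotaxis system with indirect signal production.
\emph{Discrete Contin. Dyn. Syst. Ser. B} 24 (2019), 6419--6444.

\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in
Parabolic Problems}. Birkh\"auser, Basel, 1995.

\bibitem{MX} B. Mao, T. Xiang, A critical-mass phenomenon in a 2D
chemotaxis-haptotaxis system. arXiv:2611.41518.

\bibitem{MK} N. Mohan, D. Katsaounis, Global classical solutions for a metastatic
cancer invasion model with negative haptotaxis. arXiv:2610.01268.

\bibitem{SSW} C. Stinner, C. Surulescu, M. Winkler, Global weak solutions in a
PDE-ODE system modeling multiscale cancer cell invasion.
\emph{SIAM J. Math. Anal.} 46 (2014), 1969--2007.

\bibitem{SW} C. Surulescu, M. Winkler, Does indirectness of signal production
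reduce the explosion-supporting potential in chemotaxis-haptotaxis systems?
Global classical solvability in a class of models for cancer invasion (and more).
\emph{European J. Appl. Math.} 32 (2021), 618--651; arXiv:1904.11210.

\bibitem{TW14} Y. Tao, M. Winkler, Energy-type estimates and global solvability
in a two-dimensional chemotaxis-haptotaxis model with remodeling of
non-diffusible attractant. \emph{J. Differential Equations} 257 (2014), 784--815.

\bibitem{TW17} Y. Tao, M. Winkler, Critical mass for infinite-time aggregation in
a chemotaxis model with indirect signal production.
\emph{J. Eur. Math. Soc.} 19 (2017), 3641--3678.
\end{thebibliography}
\end{document}
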